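\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Determinants, Lie--Poisson Brackets and Hamiltonization of Rolling Rigid Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vN}{\mathbf{N}}
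\newcommand{\vg}{\boldsymbol{\gamma}}
\newcommand{\vO}{\boldsymbol{\Omega}}
\newcommand{\vl}{\boldsymbol{\lambda}}
\newcommand{\ve}{\boldsymbol{\epsilon}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\Xnh}{X_{\mathrm{nh}}}

\begin{document}
\maketitle

\begin{abstract}
Balseiro and Garc\'ia-Naranjo showed that a rigid body with a generalized
rolling constraint, such as the Chaplygin sphere, is described after a gauge
transformation and reduction by a bracket that is both conformally Poisson and
twisted Poisson. We give a short proof that treats all the constraints at once
and needs no verification of the Jacobi identity. The 2-form on the leaves of
the bracket is a sum of three $3\times3$ determinants. A linear substitution,
followed by normalization to unit length, relates it to the Lie--Poisson
bracket of $\se(3)^*$, and the conformal factor is the length by which one
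divides. In particular, we obtain a global algebraic isomorphism between the
Borisov--Mamaev bracket of the Chaplygin sphere and the Lie--Poisson bracket.
\end{abstract}

\tableofcontents

\section{Introduction}

The bracket that governs a nonholonomic system does not satisfy the Jacobi
identity. In some systems with symmetry the identity is recovered on the reduced
space, once the bracket has been suitably modified and multiplied by a positive
function. The reduced equations are then Hamiltonian in a new time, and the
system is said to admit a \emph{Hamiltonization}.

Balseiro and Garc\'ia-Naranjo \cite{BG} established this for rigid bodies with
\emph{generalized rolling constraints}, where a matrix $A$ of rank $0$, $1$, $2$
or $3$ ties the velocity of the center of mass to the angular velocity. They
compare the reduction of the nonholonomic bracket with that of one of its
\emph{gauge transformations} \cite{SW}. For each rank, one of the two reduced
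brackets is conformally Poisson and twisted Poisson, while the characteristic
distribution of the other is not integrable. The purpose of this paper is to
derive their result from elementary properties of determinants.

\subsection{Earlier proofs of Hamiltonization}

The rank $2$ case contains the Chaplygin sphere, whose Poisson bracket was found
by Borisov and Mamaev \cite{BM01} and obtained through reduction by
Garc\'ia-Naranjo \cite{GN}. The central difficulty is the Jacobi identity for
the rescaled bracket, and it has been approached in two ways.

The first is computation. In \cite{BG} the rank $2$ case is quoted from
\cite{BM01}, and the rank $1$ case rests on a long calculation with triples of
coordinate functions, which is not displayed. Tsiganov \cite{Ts} and Bolsinov,
Borisov and Mamaev \cite{BBM} place the bracket in families that depend on
arbitrary functions, and again appeal to direct verification.

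The second is to fix the vertical angular momentum, reduce to an almost
symplectic form on $T^*S^2$, and look for a reducing multiplier there
\cite{BM05,HG,FMB,BF}. Hochgerner \cite{Ho} gives an intrinsic version, which
combines this reduction with the invariant measure and Chaplygin's multiplier
theorem. On the side of twisted Poisson structures, Balseiro \cite{Ba} provides
general formulas for the Jacobiators of reduced brackets.

It is also known that the rescaled bracket is isomorphic to the Lie--Poisson
bracket of $\se(3)^*$. The explicit transformation in \cite{Ts} is singular at
two poles of the sphere. The one in \cite{BBM} is global, but it requires a
primitive of a 2-form on $S^2$, which for the Chaplygin sphere involves elliptic
integrals. Both transformations leave the Poisson vector $\vg\in S^2$ fixed.

\subsection{Projective transformations of the Poisson sphere}

If $\vg$ is allowed to move, the isomorphism becomes simple enough to serve as
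the proof. In terms of a suitable momentum $\vM$, the 2-form on the leaves is
given by the same three determinants as in the Lie--Poisson case. Only the
leaves differ: they are the level sets of $\Lambda\vg\cdot\Lambda\vM$, for a
constant matrix $\Lambda$, instead of those of $\vg\cdot\vM$. So we apply
$\Lambda$ to both vectors, and return to the unit sphere by dividing the first
and multiplying the second by $\|\Lambda\vg\|$. Up to a constant, this divides
the 2-form by $\|\Lambda\vg\|$, which is therefore the conformal factor. The
argument uses no local coordinates, invariant measure or multiplier theorem, and
the derivatives of the conformal factor are never computed.

Several ingredients come from earlier work. The gauge 2-form is that of
\cite{GN,BG}, and subsection \ref{SS:brackets} condenses the moving frame
calculation of \cite{BG}. The 1-form that detects non-integrability is also used
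in \cite{BG}, and the 2-form on the leaves is recorded for rank $2$, in the
original variables, in \cite[Section 5.3]{BG}. Combining a projective map with a
change of time is an idea of Appell \cite{Ap}, and a map of the form
$\vg\mapsto\Lambda\vg/\|\Lambda\vg\|$ was used by Gaji\'c and Jovanovi\'c
\cite{GJ} for a ball that rolls over a sphere without twisting. To our
knowledge, the proof through Proposition \ref{P:det} and the resulting
isomorphism \eqref{E:Phi} are new.

\subsection{Outline and main result}

Section \ref{S:examples} describes the systems and states Theorem \ref{T:main},
which contains the Hamiltonization results of \cite[Section 5]{BG}. Section
\ref{S:geometry} proves two propositions of linear algebra. In Section
\ref{S:back} we deduce the theorem from them, and then obtain integrability and
the invariant measure. The general theory of almost Dirac structures developed
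in \cite{BG} is neither used nor reproved.

\section{The Examples: Rigid Bodies with Generalized Rolling Constraints}
\label{S:examples}

\subsection{Generalities}

We write $[u,v,w]=u\cdot(v\times w)$ for the determinant of three vectors in
$\R^3$, and $E$ for the identity matrix. A configuration of the body is a point
$(g,\mathbf x)\in Q=\SO(3)\times\R^3$. Let $\vl$ be the left Maurer--Cartan form
of $\SO(3)$, with values in $\R^3$. Let $\vO=\vl(\dot g)$ be the angular
velocity in the body frame and $\vg=g^T\mathbf e_3$ the Poisson vector. We
recall that
\begin{equation}\label{E:MC}
d\vl(X,Y)=-\vl(X)\times\vl(Y),\qquad d(g\vl)=-g\,d\vl,\qquad d\vg=\vg\times\vl .
\end{equation}

The Lagrangian and the constraint are
\[
\tfrac12\,\I\vO\cdot\vO+\tfrac12\,m\|\dot{\mathbf x}\|^2,\qquad
\dot{\mathbf x}=rAg\vO .
\]
Here $m,r>0$, the inertia tensor $\I$ is symmetric and positive definite, and
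$A$ is one of the block diagonal matrices below, with $R\in\SO(2)$. In each case
$mr^2A^TA=aE+b\,\mathbf e_3\mathbf e_3^T$, and the rank enters our argument only
through $a$ and $b$:
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{rank of }A&0&1&2&3\\ \hline
A&0&\mathbf e_3\mathbf e_3^T&\operatorname{diag}(R,0)&\operatorname{diag}(R,1)\\ \hline
(a,b)&(0,0)&(0,mr^2)&(mr^2,-mr^2)&(mr^2,0)\\ \hline
\end{array}
\]
The \emph{kinetic momentum} is $\vK=\T\vO$, where
$\T=\I+mr^2g^TA^TAg=\I+aE+b\,\vg\vg^T$ is positive definite. We split it as
\begin{equation}\label{E:K}
\vK=\vM+s\vg,\qquad\text{where}\qquad
\vM=\J\vO,\quad \J=\I+aE,\quad s=b\,\vg\cdot\vO .
\end{equation}
Since $a\ge0$ and $a+b\ge0$, the matrix $E+b\J^{-1}=(\I+(a+b)E)\J^{-1}$ is
positive definite. Using its positive symmetric square root, we put
\begin{equation}\label{E:Lambda}
\Lambda=(E+b\J^{-1})^{1/2},\qquad
\varphi(\vg)=\|\Lambda\vg\|=\sqrt{1+b\,\vg\cdot\J^{-1}\vg}\,.
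\end{equation}

The Legendre transform maps the constraint distribution onto a submanifold
$\MM\subset T^*Q$, parametrized by $(g,\mathbf x,\vK)$, on which the energy is
$\Ham=\frac12\vK\cdot\vO$. The symmetry group consists of the maps
$(g,\mathbf x)\mapsto(hg,h\mathbf x+\mathbf y)$, where $\mathbf y\in\R^3$ and
$h$ is a rotation about $\mathbf e_3$. Such rotations commute with $A$, and the
action preserves $\vl$, $\vg$, $\vO$ and $\vK$. The quotient of $\MM$ is
\[
\RR=S^2\times\R^3=\{(\vg,\vK):\|\vg\|=1\}.
\]
We regard $\vO$, $\vM$, $s$ and $\Ham$ as functions on $\RR$, and write tangent
vectors to $\RR$ as pairs $(v,k)$ with $v\perp\vg$. The area form of the sphere
is $\sigma((v,k),(v',k'))=[\vg,v,v']$. Finally, we set $C=\vg\cdot\vK$ and
$\OO_c=C^{-1}(c)$.

\subsection{A family of almost Poisson brackets}

An \emph{almost Poisson bracket} is a skew-symmetric bilinear bracket on
functions that obeys the Leibniz rule. Its Hamiltonian vector fields
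$X_f=\{\cdot,f\}$ span its \emph{characteristic distribution}.

\begin{definition}
The bracket is \emph{conformally Poisson} if its product with some positive
function satisfies the Jacobi identity. It is \emph{$\phi$-twisted Poisson}, for
a closed 3-form $\phi$, if
\begin{equation}\label{E:twisted}
\{f_1,\{f_2,f_3\}\}+\text{cyclic}=\phi(X_{f_1},X_{f_2},X_{f_3}).
\end{equation}
\end{definition}

A non-degenerate 2-form $\varpi$ defines a bracket by
$\mathbf i_{X_f}\varpi=df$. By the invariant formula for the exterior
derivative, this bracket satisfies \eqref{E:twisted} with
$\phi=d\varpi$.\footnote{We take the sign in \eqref{E:twisted} from \cite{BF}.
It makes $\phi$ restrict on each leaf to the differential of the 2-form of the
leaf, which is also how the 3-forms in \cite{BG} are normalized. The Jacobiator
identity displayed in \cite[Section 3.2]{BG} has the opposite sign.}

Let $\CC\subset T\MM$ be the kernel of $\ve=d\mathbf x-rAg\vl$, and let $\Theta$
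be the pull-back to $\MM$ of the Liouville 1-form. Suppose that $B$ is a 2-form
on $\MM$ for which $-d\Theta-B$ is non-degenerate on $\CC$. Then the conditions
\begin{equation}\label{E:gauge}
X_f\in\CC,\qquad \mathbf i_{X_f}(-d\Theta-B)|_\CC=df|_\CC
\end{equation}
define an almost Poisson bracket on $\MM$. For $B=0$ this is the
\emph{nonholonomic bracket}, and the motion is the flow of $\Xnh=X_\Ham$
\cite{BS}. In general it is the \emph{gauge transformation} of the nonholonomic
bracket by $B$. The transformation is \emph{dynamical} if
$\mathbf i_{\Xnh}B=0$, in which case $X_\Ham$ is still $\Xnh$. We consider the
2-forms
\[
B_\kappa=-\kappa\,\vO\cdot d\vl,\qquad\kappa\in\R .
\]
The two brackets of \cite{BG} correspond to $\kappa=0$ and $\kappa=mr^2$.

To describe their reductions, associate to any smooth map $\vN:\RR\to\R^3$ the
bracket
\begin{equation}\label{E:bracket}
\{f,h\}_\vN=-[\vN,f_\vK,h_\vK]-[\vg,f_\vK,h_{\vg}]+[\vg,h_\vK,f_{\vg}]
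\end{equation}
on $\RR$, where subscripts on functions denote gradients. Its Hamiltonian vector
fields are
\begin{equation}\label{E:Xf}
X_f=(\vg\times f_\vK,\ \vN\times f_\vK+\vg\times f_{\vg}).
\end{equation}
They do not depend on how $f$ is extended off $\|\vg\|=1$. The choice $\vN=\vK$
gives the Lie--Poisson bracket of $\se(3)^*$, restricted to the Casimir level
$\|\vg\|=1$. In particular, $\{\cdot,\cdot\}_\vK$ satisfies the Jacobi identity
\cite{MR}.

\subsection{Statement of the theorem}

\begin{theorem}\label{T:main}
Consider a rigid body with a generalized rolling constraint of any rank.
\begin{enumerate}
\item[$(i)$] Each $B_\kappa$ defines an invariant dynamical gauge transformation
of the nonholonomic bracket. The reduced bracket on $\RR$ is
$\{\cdot,\cdot\}_\vN$ with
\begin{equation}\label{E:N}
\vN=\vK+s\vg+(a-\kappa)\vO .
\end{equation}
\item[$(ii)$] If $\kappa=a$, then $\varphi\{\cdot,\cdot\}_\vN$ is a Poisson
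bracket with symplectic leaves $\OO_c$. It is carried to the Lie--Poisson
bracket $\{\cdot,\cdot\}_\vK$ by the diffeomorphism
\begin{equation}\label{E:Phi}
\Phi:\RR\to\RR,\qquad
\Phi(\vg,\vK)=\left(\frac{\Lambda\vg}{\varphi},\
\frac{\varphi\,\Lambda\vM}{\det\Lambda}\right).
\end{equation}
Hence the reduced equations are Hamiltonian in the time $d\tau=dt/\varphi$.
\item[$(iii)$] If $\kappa=a$, then $\{\cdot,\cdot\}_\vN$ is $\phi$-twisted
Poisson with $\phi=d(s\sigma)$.
\item[$(iv)$] If $\kappa\ne a$, then the characteristic distribution of
$\{\cdot,\cdot\}_\vN$ is not integrable on any non-empty open set.
\end{enumerate}
\end{theorem}

Substituting the values of $a$ and $b$ recovers the conclusions of \cite{BG}.
With $\mathcal B=mr^2(\vg\cdot\vO)\sigma$, they read:
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{rank}&\text{Hamiltonizing }\kappa&\varphi^2&\phi&\text{non-integrable }\kappa\\ \hline
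0&0&1&0&mr^2\\
1&0&1+mr^2\,\vg\cdot\I^{-1}\vg&d\mathcal B&mr^2\\
2&mr^2&1-mr^2\,\vg\cdot(\I+mr^2E)^{-1}\vg&-d\mathcal B&0\\
3&mr^2&1&0&0\\ \hline
\end{array}
\]

\section{Geometric Setting}\label{S:geometry}

\subsection{A 2-form built from determinants}

Given two $\R^3$-valued functions $p,q$ on a manifold, define the 2-form
\begin{equation}\label{E:Delta}
\Delta(p,q)(X,Y)=[q,Xp,Yp]+[p,Yq,Xp]-[p,Xq,Yp],
\end{equation}
where $Xp=dp(X)$. It is $\R$-linear in $q$.

\begin{proposition}\label{P:det}
Let $L$ be a constant $3\times3$ matrix and $h$ a smooth function. Then:
\begin{enumerate}
\item[$(i)$] $\Delta(Lp,Lq)=(\det L)\,\Delta(p,q)$;
\item[$(ii)$] $\Delta(p,hp)(X,Y)=-h\,[p,Xp,Yp]$;
\item[$(iii)$] $\Delta(p/h,\,hq)=\Delta(p,q)/h$, provided that $h$ has no zeros.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Each determinant is multiplied by $\det L$.

$(ii)$ The derivatives of $h$ multiply determinants with two columns equal to
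$p$, so they drop out. The three remaining terms are $h[p,Xp,Yp]$ with signs
$+,-,-$.

$(iii)$ The right side of \eqref{E:Delta} is a skew-symmetric bilinear form in
the pairs $(Xp,Xq)$ and $(Yp,Yq)$. The pair $(p,-q)$ lies in its kernel, because
\[
[q,p,Yp]+[p,Yq,p]+[p,q,Yp]=0 .
\]
With $\ell=Xh/h$, the Leibniz rule gives
\[
X(p/h)=h^{-1}(Xp-\ell p),\qquad X(hq)=h\,(Xq+\ell q),
\]
and similarly for $Y$. Each determinant thus acquires two factors $h^{-1}$ and
one factor $h$. Once these are taken out, the two pairs have changed only by
multiples of $(p,-q)$.
\end{proof}

\subsection{Characteristic distributions and their 2-forms}

Let $\vN:\RR\to\R^3$ be any smooth map, and fix a point of $\RR$. On
$\R^3\times\R^3$ consider the bilinear form
\begin{equation}\label{E:omega}
\omega_\vN\big((u,k),(u',k')\big)=u\cdot k'-u'\cdot k+[\vN,u,u'] .
\end{equation}
It is non-degenerate: for $(u,k)$ in its kernel, taking $u'=0$ gives $u=0$, and
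then $k=0$. Let $\pr(u,k)=(\vg\times u,k)$, a surjection onto the tangent space
of $\RR$. For $f\in C^\infty(\RR)$, put
$\xi_f=(f_\vK,\ \vN\times f_\vK+\vg\times f_{\vg})$. Then $\pr\xi_f=X_f$ by
\eqref{E:Xf}, and for every $\xi=(u,k)$,
\begin{equation}\label{E:xi}
\omega_\vN(\xi_f,\xi)=f_\vK\cdot k+f_{\vg}\cdot(\vg\times u)=df(\pr\xi).
\end{equation}

\begin{proposition}\label{P:leaves}
The characteristic distribution of $\{\cdot,\cdot\}_\vN$ is the kernel of
$\chi=\vg\cdot d\vK+\vN\cdot d\vg$. On this distribution the 2-form
\[
\varpi_\vN=\Delta(\vg,\vK)+\big(\vg\cdot(\vN-\vK)\big)\,\sigma
\]
is non-degenerate and satisfies $\mathbf i_{X_f}\varpi_\vN=df$ for all $f$.
\end{proposition}

\begin{proof}
The kernel of $\pr$ is spanned by $z=(\vg,0)$, and \eqref{E:omega} gives
$\omega_\vN(z,\xi)=\chi(\pr\xi)$. Taking $\xi=\xi_f$ and using \eqref{E:xi}, we
get $\chi(X_f)=-df(\pr z)=0$.

The same identity shows that the value of $\omega_\vN$ on preimages of two
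vectors $(v,k),(v',k')\in\ker\chi$ does not depend on the preimages chosen.
Choose $(v\times\vg,k)$ and $(v'\times\vg,k')$. Since
$(v\times\vg)\times(v'\times\vg)=v\times v'=[\vg,v,v']\,\vg$, the value is
\[
[\vg,k',v]-[\vg,k,v']+[\vN,v,v']=\varpi_\vN\big((v,k),(v',k')\big).
\]
So \eqref{E:xi} says that $\mathbf i_{X_f}\varpi_\vN=df$ on $\ker\chi$. Every
linear functional on $\ker\chi$ is the restriction of some $df$. By counting
dimensions, the $X_f$ span $\ker\chi$ and $\varpi_\vN$ is non-degenerate there.
\end{proof}

\section{Back to the Rolling Bodies: Hamiltonization and Integrability}
\label{S:back}

\subsection{The reduced brackets}\label{SS:brackets}

\begin{proof}[Proof of Theorem \ref{T:main}\,$(i)$]
On $\MM$ the linear momentum is $\mathbf p=mrAg\vO$, so that
$rg^TA^T\mathbf p=a\vO+s\vg=\vK-\I\vO$. Hence
\[
\Theta=\I\vO\cdot\vl+\mathbf p\cdot d\mathbf x=\vK\cdot\vl+\mathbf p\cdot\ve .
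\]
The form $\ve$ vanishes on $\CC$, and $d\ve=rAg\,d\vl$ by \eqref{E:MC}.
Therefore, on $\CC$,
\[
-d\Theta-B_\kappa=\sum_i\lambda_i\wedge dK_i-(\vK+a\vO+s\vg-\kappa\vO)\cdot d\vl .
\]
In the coordinates $(u,k)=(\vl(X),d\vK(X))$ on the fibers of $\CC$, this is the
form $\omega_\vN$ of \eqref{E:omega}, with $\vN$ as in \eqref{E:N}. It is
non-degenerate and invariant, so \eqref{E:gauge} defines an invariant bracket.

By \eqref{E:MC}, the differential of the projection $\MM\to\RR$ acts on $\CC$ as
$\pr$. Thus \eqref{E:xi} shows that $\xi_f$ is the Hamiltonian vector field of
the pull-back of $f\in C^\infty(\RR)$. It projects to \eqref{E:Xf}, so the
reduced bracket is $\{\cdot,\cdot\}_\vN$. Finally, $\vl(\Xnh)=\Ham_\vK=\vO$, and
so $\mathbf i_{\Xnh}B_\kappa=\kappa[\vO,\vO,\vl]=0$.
\end{proof}

Since $\vg\cdot d\vg=0$, the 1-form of Proposition \ref{P:leaves} for the
brackets \eqref{E:N} is
\begin{equation}\label{E:chi}
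\chi=dC+(a-\kappa)\,\vO\cdot d\vg .
\end{equation}

\subsection{The conformal factor and the twisting 3-form}

Let $\kappa=a$, so that $\vN=\vK+s\vg$ and $\chi=dC$. By Proposition
\ref{P:leaves}, both $\{\cdot,\cdot\}_\vK$ and $\{\cdot,\cdot\}_\vN$ restrict to
the level sets $\OO_c$, where they are the brackets of non-degenerate 2-forms.
These are $\varpi_\vK=\Delta(\vg,\vK)$ and
\begin{equation}\label{E:key}
\varpi_\vN=\Delta(\vg,\vK)+s\sigma=\Delta(\vg,\vM).
\end{equation}
The last equality follows from Proposition \ref{P:det}\,$(ii)$, because
$\vM=\vK-s\vg$.

\begin{proof}[Proof of Theorem \ref{T:main}\,$(ii)$]
The map $\Phi$ covers the diffeomorphism $\vg\mapsto\Lambda\vg/\|\Lambda\vg\|$
of $S^2$. It is linear and invertible on the fibers, since
$\vM=\J\T^{-1}\vK$. So it is a diffeomorphism. By \eqref{E:K} and
\eqref{E:Lambda},
\[
C=\vg\cdot\vM+b\,\vg\cdot\J^{-1}\vM=\Lambda\vg\cdot\Lambda\vM
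=(\det\Lambda)\,\Phi^*C .
\]
Thus $\Phi$ maps $\OO_c$ onto $\OO_{c/\det\Lambda}$. By items $(iii)$ and $(i)$
of Proposition \ref{P:det}, followed by \eqref{E:key},
\[
\Phi^*\varpi_\vK
=\Delta\!\left(\frac{\Lambda\vg}{\varphi},\frac{\varphi\,\Lambda\vM}{\det\Lambda}\right)
=\frac{\Delta(\Lambda\vg,\Lambda\vM)}{\varphi\,\det\Lambda}
=\frac{\Delta(\vg,\vM)}{\varphi}
=\frac{\varpi_\vN}{\varphi}.
\]
On each $\OO_c$, the bracket of $\varpi_\vN/\varphi$ is
$\varphi\{\cdot,\cdot\}_\vN$. Hence $\varphi\{\cdot,\cdot\}_\vN$ is the
pull-back by $\Phi$ of the Lie--Poisson bracket, and so it is Poisson. The
Hamiltonian vector field of $\Ham$ for this bracket is $\varphi X_\Ham$, which
describes the reduced motion in the time $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\,$(iii)$]
On each $\OO_c$ the form $\varpi_\vK$ is closed, because its bracket is Poisson.
So \eqref{E:key} gives $d\varpi_\vN=d(s\sigma)$ on $\OO_c$, and
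\eqref{E:twisted} holds there with $\phi=d(s\sigma)$. The sets $\OO_c$ cover
$\RR$.
\end{proof}

\subsection{The remaining gauge transformations}

\begin{proof}[Proof of Theorem \ref{T:main}\,$(iv)$]
At any point of $\RR$ choose $v\ne0$ orthogonal to $\vg$. The vectors $X=(0,v)$
and $Y=(v,-(\vN\cdot v)\vg)$ lie in $\ker\chi$. Since $d\vg(X)=0$ and
$d\vO(X)=\T^{-1}v$, equation \eqref{E:chi} gives
\[
d\chi(X,Y)=(a-\kappa)\;v\cdot\T^{-1}v .
\]
This is not zero, because $\kappa\neq a$ and $\T$ is positive definite. So
$\ker\chi$ is not involutive near the point.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\begin{remark}
Conformally Poisson and twisted Poisson brackets have integrable characteristic
distributions, and gauge transformations do not change the characteristic
distribution \cite{SW}. For $\kappa\ne a$ the reduced bracket is therefore of
neither type, and it is not gauge related to the one with $\kappa=a$. The
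theorem also explains why the two brackets of \cite{BG} exchange roles between
ranks $1$ and $2$: the only value of $\kappa$ that works is the eigenvalue of
$mr^2A^TA$ on the horizontal plane.
\end{remark}

\subsection{Integrability and the invariant measure}

Differentiating $\Ham=\frac12\vK\cdot\T^{-1}\vK$ gives $\Ham_\vK=\vO$ and
$\Ham_{\vg}=-s\vO$. By \eqref{E:Xf}, the reduced equations are
\begin{equation}\label{E:motion}
\dot\vg=\vg\times\vO,\qquad\dot\vK=\vK\times\vO .
\end{equation}

\begin{corollary}
In the time $\tau$, the equations \eqref{E:motion} are Liouville integrable on
every leaf $\OO_c$, with compact energy levels. In the time $t$, they preserve
the measure $\varphi^{-1}\nu$, where
$\nu=\sigma\wedge dK_1\wedge dK_2\wedge dK_3$.
\end{corollary}

\begin{proof}
The leaves are connected analytic manifolds of dimension four, and $\Ham$ is
proper. It therefore suffices to find an analytic first integral that is
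independent of $\Ham$ at one point of each leaf. Note that
$C=\vg\cdot(\J+bE)\vO$.

Suppose that $\I$ is not scalar, and take the integral $F=\vK\cdot\vK$. The
first components of $X_\Ham$ and $X_F$ are $\vg\times\vO$ and $2\vg\times\vK$.
They are independent when $[\vg,\vO,\vK]=[\vg,\vO,\I\vO]$ is not zero. Choose
$\vO$ with $\vO\times\I\vO\neq0$ and $\|(\J+bE)\vO\|>|c|$. The unit vectors
$\vg$ with $C=c$ form a circle whose axis lies in the plane spanned by $\vO$ and
$\I\vO$. This circle has a point outside that plane, as required.

If $\I$ is scalar, then $\vg\cdot\vO$ is constant on $\OO_c$, and
\eqref{E:motion} gives $\dot\vM=\vM\times\vO=0$. On the leaf, $\Ham$ is then a
non-constant affine function of $\|\vO\|^2$, and $\Omega_1$ is an independent
integral.

For the measure, note that $\Phi^*\sigma=\varphi^{-3}(\det\Lambda)\,\sigma$ and
$\det(\T\J^{-1})=\varphi^2$. The determinant of $\Phi$ on the fibers is thus
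$\varphi/(\det\Lambda)^2$, and $\Phi^*\nu=\varphi^{-2}\nu/\det\Lambda$. The
Hamiltonian vector fields of $\se(3)^*$ are divergence free and preserve
$\|\vg\|$, so they preserve $\nu$. By Theorem \ref{T:main}\,$(ii)$, the field
$\varphi X_\Ham$ preserves $\varphi^{-2}\nu$. Equivalently, $X_\Ham$ preserves
$\varphi^{-1}\nu$.
\end{proof}

\end{document}
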